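\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=30mm]{geometry}

\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\pd{\partial}
\newcommand\Q{\mathbb{Q}}
\newcommand\bH{\mathbb{H}}
\newcommand\bX{\mathbb{X}}
\newcommand\cO{\mathcal{O}}
\newcommand\hO{\widehat{\mathcal{O}}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\fT{\mathfrak{T}}
\newcommand\oR{\mathbf{R}}
\newcommand\oL{\mathbf{L}}
\newcommand\bd{\mathbf{d}}
\newcommand\rH{\mathrm{H}}
\newcommand\HH{\mathrm{HH}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\hHom{\widehat{\mathrm{Hom}}}
\newcommand\hDer{\widehat{\mathrm{Der}}}
\newcommand\DDer{\mathbb{D}\mathrm{er}}
\newcommand\Tot{\mathrm{Tot}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\Pair{\mathrm{Pair}}
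\newcommand\DR{\mathrm{DR}}
\newcommand\BiSp{\mathrm{BiSp}}
\newcommand\DP{\mathcal{DP}}
\newcommand\Comp{\mathcal{D}\mathrm{Comp}}
\newcommand\Spec{\mathrm{Spec}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\rf{\mathrm{rf}}
\newcommand\pw{\mathrm{pt}}
\newcommand\rig{\mathrm{rig}}
\newcommand\nondeg{\mathrm{nondeg}}
\newcommand\id{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We remove the perfectness hypothesis from Pridham's equivalence between shifted bisymplectic structures and non-degenerate shifted double Poisson structures. Singular algebras can carry non-degenerate double Poisson structures, but never non-degenerate $2$-forms in the usual sense. We therefore construct a de Rham complex of reflexive forms, which agrees with the usual one in the perfect case. We prove that its non-degenerate closed $2$-forms are equivalent to non-degenerate shifted double Poisson structures, on every differential graded algebra and on every homogeneous non-commutative derived prestack with bounded below cotangent complexes.

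As an application, non-degenerate $d$-pre-Calabi--Yau structures on a dg algebra $B$, which need be neither smooth nor proper, correspond to quasi-isomorphisms $B^![d]\to B$ which are homotopy fixed by a canonical circle action.
\end{abstract}

\title[Double Poisson structures without perfectness]{Shifted bisymplectic and double Poisson structures without perfect cotangent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The non-commutative analogues of symplectic forms and Poisson brackets are the bisymplectic forms of \cite{CBEG} and the double Poisson brackets of \cite{VdB1}. In \cite{Pri2}, Pridham defined shifted versions of both on derived non-commutative (NC) prestacks. His main result \cite[Theorem 2.53]{Pri2} is an equivalence
\[
\BiSp(F,n)\simeq \DP(F,n)^{\nondeg}
\]
between the spaces of $n$-shifted bisymplectic structures and of non-degenerate $n$-shifted double Poisson structures, for $F$ homogeneous with \emph{perfect} cotangent complexes. Perfectness is also required in the commutative theorems of \cite{Pri1,CPTVV}. In the form of homological smoothness, it is required in the comparisons of Calabi--Yau and pre-Calabi--Yau structures in \cite{KTV,Pri2} and in early versions of \cite{Yeu}.

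This hypothesis excludes very simple examples. The bracket $\{\!\{t,t\}\!\}=t\ten 1-1\ten t$ on $\Q[t]/(t^N)$ identifies the cotangent complex with its derived bimodule dual, although that complex is not perfect for $N\ge 2$ (Example \ref{KKS}). On the other hand, a non-degenerate $2$-form can only exist when the cotangent complex is perfect (Proposition \ref{forces}). The equivalence therefore becomes false if perfectness is simply deleted from its statement and definitions. The example also suggests a remedy. Its $N$-dimensional representations form the nilpotent cone, a symplectic singularity in the sense of \cite{Bea}, and the symplectic form on such a variety is a reflexive form, that is, a bilinear function of vector fields.

We accordingly work with multilinear functions of double derivations. When the cotangent complex is reflexive in a suitable sense, a cofibrant resolution of its dual carries an essentially unique structure of homotopy double Lie algebroid (Proposition \ref{tangent}). We call its cyclic Chevalley--Eilenberg complex the reflexive de Rham complex, and write $\BiSp^{\rf}$ for the space of non-degenerate closed $2$-forms in it. This definition makes no reference to Poisson structures, and recovers $\BiSp$ in the perfect case. Our main results, Theorem \ref{affthm} for stacky dg algebras and Theorem \ref{mainthm} for prestacks, give canonical equivalences
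\[
\BiSp^{\rf}(F,n)\simeq \DP(F,n)^{\nondeg}.
\]
Theorem \ref{mainthm} applies to every prestack on which \cite{Pri2} defines double Poisson structures, and uses the non-degeneracy condition given there with perfectness omitted.

Booth, Chuang and Lazarev \cite{BCL} study non-smooth Calabi--Yau algebras, meaning those with $B^![d]\simeq B$ for $B^!=\oR\Hom_{B^e}(B,B^e)$. They point out that such isomorphisms are no longer Hochschild classes, so that the usual cyclic enhancement is unavailable, and they propose a comparison with pre-Calabi--Yau structures. Theorem \ref{CYthm} and Corollary \ref{CYcor} supply both. There is a circle action on $\oR\Hom_{B^e}(B^!,B)$, whose invertible homotopy fixed points are the non-degenerate pre-Calabi--Yau structures.

The base has characteristic $0$ throughout, and we do not treat bi-Lagrangians. On a single dg algebra $A$, our non-degeneracy condition involves derivations with values in $A^{\ten k}$ for all $k\ge 2$. The case $k=2$ suffices over a field if $\rH_*A$ has countable dimension and is bounded on one side (Corollary \ref{countcor}); we do not know whether it always suffices.

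\smallskip
The paper has two sections.
\smallskip

Section \ref{spsn} constructs the reflexive de Rham complex. Double Lie algebroids are due to Van den Bergh \cite{VdB2}, and their Chevalley--Eilenberg complexes were studied by Chemla \cite{Che}. Proposition \ref{tangent} is a non-commutative relative of the existence and uniqueness theorem of \cite{LLS} for Lie $\infty$-algebroids resolving singular foliations.

Section \ref{poisssn} proves the equivalences. The compatibility equation, which is a Legendre transformation as in \cite{KV}, and the idea of solving it along a tower of obstructions, come from \cite{Pri1,Pri2}. The new difficulty is that a reflexive form cannot be contracted directly with a Poisson structure. We make the contraction map a further unknown, namely a morphism of algebroids, and solve for it together with the Poisson structure. The section ends with the Calabi--Yau application.

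\subsubsection*{Notation}

We follow the conventions of \cite{Pri2}. The base $R$ is a graded-commutative $\Q$-algebra in chain complexes, in non-negative degrees when prestacks are involved. We write $\ten=\ten_R$ and $A^e=A\ten A^{\mathrm{op}}$. A stacky DGAA is an associative $R$-algebra $A^{\ge0}_{\bullet}$ in cochain chain complexes, with cochain differential $\pd$ and chain differential $\delta$. A DGAA is one concentrated in cochain degree $0$. We write $D=\pd\pm\delta$ for all total differentials. Unqualified degrees are total cohomological degrees, and the Koszul sign rule is understood.

For a double complex $V$, the complex $\hTot V\subset\Tot^{\Pi}V$ consists of the formal sums whose cochain degrees are bounded below. The functor $\hTot$ is exact and lax monoidal, and takes levelwise $\delta$-quasi-isomorphisms to quasi-isomorphisms. We write $\cHom$ for double complexes of homomorphisms, $\hHom:=\hTot\cHom$, and $\hDer(A,N):=\hHom_{A^e}(\Omega^1_A,N)$.

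The $(A^e)^{\ten p}$-module $[A^{\ten(p+1)}]$ has one copy of $A^e$ acting in each gap between adjacent factors. It also has an outer bimodule structure, and $\{A^{\ten p}\}:=[A^{\ten(p+1)}]\ten_{A^e}A$. Finally, $\Lambda_k$ is the dg algebra of rational polynomial forms on the $k$-simplex. When we take coefficients in $\Lambda_k$, its differential is included in $D$.

\section{Reflexive bisymplectic structures}\label{spsn}

\subsection{Multilinear functions and pairings}

\begin{definition}
For a bimodule $E$ over a stacky DGAA $A$, put $E^{\circ}:=E\ten_{A^e}(A^0)^e$. Say that $E$ is \emph{tame} if it lies in non-negative cochain degrees, is cofibrant as a graded module in chain complexes on forgetting $\pd$, and $(E^{\circ})^i$ is acyclic for $i\gg0$. We then write $\bar E:=\Tot\,(E^{\circ}/(E^{\circ})^{>q})$ for $q\gg0$. This is a cofibrant $(A^0)^e$-module, independent of $q$ up to homotopy equivalence.

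Say that $A$ is \emph{tame} if it is cofibrant as a graded algebra in chain complexes on forgetting $\pd$, and $\Omega^1_A$ is tame.
\end{definition}

Tameness puts no finiteness condition on $\bar E$. Every cofibrant DGAA is tame, as is every cofibrant stacky DGAA used as a chart for a prestack in \cite{Pri2}. From now on we fix a tame $A$, and put $L:=\Omega^1_A$.

\begin{definition}
For a tame bimodule $E$ and a bimodule $N$, set
\[
\cO^p(E;N):=\cHom_{(A^e)^{\ten p}}\big(E^{\ten p},[A^{\ten(p+1)}]\ten_{A^e}N\big),\qquad \cO^p(E):=\cO^p(E;A^e),
\]
and $\cO^p_{\cyc}(E):=\cO^p(E;A)_{C_p}$ for $p\ge1$. We indicate application of $\hTot$ by a hat, and put $F^p\hO(E):=\prod_{q\ge p}\hO^q(E)$, and similarly for $\hO_{\cyc}$.

Write $[f]$ for the class in $\cO^p_{\cyc}(E)$ of $f\in\cO^p(E;A)$, and $b\mapsto\tilde b$ for the norm map in the other direction. Thus $[\tilde b]=pb$.
\end{definition}

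Concatenation makes $\cO(E):=\bigoplus_p\cO^p(E)$ an algebra, with $\cO^0(E)=A$ and with $\cO^1(E)=E^{\vee}$ the bimodule dual.

A \emph{pairing} of tame bimodules $E,E'$ is a cocycle $\beta$, of any degree, in
\[
\Pair(E,E'):=\hHom_{(A^e)^{\ten2}}(E\ten E',\{A^{\ten2}\})=\hHom_{A^e}(E',E^{\vee}).
\]
Since its cochain degrees are bounded below, $\beta$ induces a pairing of $\bar E$ with $\bar E'$. For each $A^0$-bimodule $M$, this gives maps (we suppress shifts)
\[
\beta_M\co\bar E\ten_{(A^0)^e}M\to\Hom_{(A^0)^e}(\bar E',M),\qquad
\beta^t_M\co\bar E'\ten_{(A^0)^e}M\to\Hom_{(A^0)^e}(\bar E,M).
\]
In the same way, a $0$-cocycle $\phi\in\hHom_{A^e}(E',E)$ induces $\bar\phi\co\bar E'\to\bar E$. We call $\phi$ an \emph{equivalence} if $\bar\phi$ is a quasi-isomorphism.

\begin{definition}\label{nondegdef}
Fix a class $\cM$ of $A^0$-bimodules containing the outer bimodules $A^{i_1}\ten\dots\ten A^{i_k}$ for all $k\ge2$; by default, $\cM$ consists of just these. A pairing $\beta$ is \emph{non-degenerate} if $\beta_M$ and $\beta^t_M$ are quasi-isomorphisms for all $M\in\cM$. A tame bimodule is \emph{reflexive} if it has a non-degenerate pairing with some tame bimodule.
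\end{definition}

If $\bar E'$ is perfect, then $\beta$ is non-degenerate as soon as $\beta_{(A^0)^e}$ is a quasi-isomorphism, whatever the class $\cM$.

\begin{lemma}\label{devissage}
Let $E,E',E_i,E_i',G$ be tame, let $p\ge1$, and let $N$ be an $(A^e)^{\ten p}$-module in non-negative cochain degrees. The following maps are quasi-isomorphisms:
\begin{enumerate}
\item the map $\hHom(\bigotimes_{i=1}^pE_i,N)\to\hHom(\bigotimes_{i=1}^pE'_i,N)$ induced by equivalences $\phi_i\co E_i'\to E_i$;
\item contraction $\hO^p(G;E)\to\hHom_{A^e}(E',\cO^p(G))$ with a non-degenerate pairing $\beta$ of $E$ with $E'$;
\item the map $\hTot(E^{\ten p}\ten_{(A^e)^{\ten p}}N)\to\hHom(E'^{\ten p},N)$ induced by such a pairing, when $\bar E$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2), put $N=[A^{\ten(p+1)}]$, a module over $p+1$ copies of $A^e$. Each map is then natural in $N$. Its source and target have the form $\hTot\cH(N)$, where $\cH(N)=\cHom(X,N\ten Y)$ for tensor products $X,Y$ (possibly empty) of tame bimodules, with $\cHom$ and $\ten$ taken over the relevant copies of $A^e$. The functor $\cH$ is exact, and $\cH(N)=\varprojlim_s\cH(N/N^{\ge s})$.

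For some $c$, the cofibrant modules $(X^{\circ})^i$ are contractible for all $i>c$. Filtering $N\ten Y$ by cochain degree shows that $\cH(N)^r$ is acyclic for $r<-c$, for every $N$ in non-negative cochain degrees. Hence $\hTot\cH(N)\simeq\Tot^{\Pi}\cH(N)^{\ge-c}$, which is the limit of a tower of surjections indexed by the quotients $N/N^{\ge s}$. It therefore suffices to treat the subquotients $N^s$.

For these, $\cH$ only involves the reductions $E^{\circ}$, which we may replace by their truncations. The three maps become
\[
\Hom({\textstyle\bigotimes_i}\bar\phi_i,N^s),\qquad \Hom(\bar G^{\ten p},\beta_{N^s}),\qquad \bar E^{\ten p}\ten N^s\to\Hom(\bar E'^{\ten p},N^s).
\]
The first is a quasi-isomorphism by cofibrancy. So is the second, because there $N^s$ is a finite sum of members of $\cM$ for its outer structure. So is the third, because $\bar E'$ is the dual of the perfect module $\bar E$.
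\end{proof}

The next lemma will often reduce non-degeneracy to a single coefficient module. Its proof adapts Gray's argument \cite{Gra} on the size of $\varprojlim^1$.

\begin{lemma}\label{countable}
Let $\Gamma$ be a DGAA over a field, $N$ a $\Gamma$-module with dual $N^{\vee}=\oR\Hom_{\Gamma}(N,\Gamma)$, and $W$ a graded vector space. Assume that $\rH_*\Gamma$, $\rH_*N$, $\rH_*N^{\vee}$ have countable dimension, and that $\rH_*\Gamma$, $\rH_*N^{\vee}$, $W$ are all bounded below or all bounded above. Then $N^{\vee}\ten W\to\oR\Hom_{\Gamma}(N,\Gamma\ten W)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By boundedness, $\Gamma\ten W\simeq\prod_j\Gamma\ten W_j$ and $N^{\vee}\ten W\simeq\prod_jN^{\vee}\ten W_j$. We may thus assume that $W$ lies in one degree. We may also assume that $N$ is the union of a sequence of finite cell modules $N_i$. Fix $j$, and put $V_i=\rH_j(N_i^{\vee})$. These spaces have countable dimension, and by the Milnor sequence so do $\varprojlim V_i$ and $\varprojlim^1V_i$.

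Fix $i$, and let $U_m\subset V_i$ be the image of $V_m$. Then $\varprojlim^1V_m$ surjects onto $\varprojlim^1U_m$, the cokernel of $V_i\to\varprojlim_mV_i/U_m$. An infinite product of non-zero vector spaces has uncountable dimension, so the $U_m$ stabilise. Hence $\{V_i\}$ is pro-isomorphic to a tower of surjections, which is eventually constant for the same reason. It follows that $\varprojlim(V_i\ten W)=(\varprojlim V_i)\ten W$ and $\varprojlim^1(V_i\ten W)=0$. Now compare Milnor sequences.
\end{proof}

\subsection{Continuous operators}

Call a homogeneous $R$-linear map $u\co\cO^p(E)\to\cO^q(G)$ \emph{continuous} if, for each $g\in G^{\ten q}$, there is a finite set $S\subset E^{\ten p}$ such that $u(f)(g)=0$ whenever $f|_S=0$.

Suppose that $E$ is free as a bigraded module, with dual basis elements $\xi^i$. An element of $\cO^p(E)$ is then a formal sum, over all words $(i_1,\dots,i_p)$, of elements of $A\xi^{i_1}A\cdots\xi^{i_p}A$. When $G$ is also free, continuity says that each word in the target receives contributions from finitely many words in the source. The following facts are immediate in these coordinates, and pass to retracts, hence to all tame bimodules.
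\begin{itemize}
\item The algebra $\cO(E)$ is topologically generated by $A$ and $E^{\vee}$.
\item The continuous bimodule maps $\phi\co E^{\vee}\to\cO^p(G)$ form $\cO^p(G;E)$, and the contraction of Lemma \ref{devissage}(2) is $\phi\mapsto\phi\circ\beta$.
\item $\cO^p_{\cyc}(E)$ is the quotient of $\cO^p(E)$ by the closure of the span of commutators.
\end{itemize}

\begin{definition}
An \emph{operator} $u\co\cO(E)\to\cO(G)$ over $\Lambda_k$ is a family
\[
u_{qp}\in\big(\hTot\cHom^{\mathrm{cts}}_R(\cO^p(E),\cO^q(G))\big)\ten_{\Q}\Lambda_k,\qquad q\ge p\ge0.
\]
A \emph{homomorphism} is a multiplicative operator of degree $0$ with $u_{00}=\id_A$. A \emph{positive derivation} of $\cO(E)$ is an operator satisfying the Leibniz rule, with $u_{pp}=0$ for all $p$. Working modulo $F^r$ means retaining only the components with $q<r$.
\end{definition}

Operators can be composed, and they act on $\prod_p(\hO^p(E)\ten_{\Q}\Lambda_k)$. Homomorphisms, and derivations along them, descend to the cyclic quotients. We put
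\[
K^p(E,G):=\hDer(A,\cO^p(G))\oplus\hO^p(G;E).
\]
This is the space of continuous derivations $y=(\gamma,\phi)$ from $\cO(E)$ to $\cO^p(G)$ along the augmentation $\cO(E)\to A$. Here $\gamma=y|_A$ and $\phi=y|_{E^{\vee}}$, and $y$ kills $F^2$.

\begin{lemma}\label{lifting}
For $p\ge1$, each homomorphism $\cO(E)\to\cO(G)$ modulo $F^p$ lifts to a homomorphism modulo $F^{p+1}$, and its lifts form a torsor under $(K^p(E,G)\ten_{\Q}\Lambda_k)^0$. For $p\ge2$, the same holds for positive derivations of degree $j$, with $(K^p(E,E)\ten_{\Q}\Lambda_k)^j$.
\end{lemma}
\begin{proof}
The ideal $F^p/F^{p+1}$ is annihilated by $F^1$, which gives the torsor statements. If $A$ and $E$ are free as bigraded objects, lift the values on generators by declaring the new components to be zero, and extend multiplicatively or by the Leibniz rule. Each component of the extension is a finite sum of expressions in the given components, so it is continuous, with cochain degrees bounded below. In general, $\cO(E)$ is a retract of an algebra of this form, and existence of lifts passes to retracts.
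\end{proof}

\subsection{Tangent algebroids}

Our obstruction arguments all use the following standard observation. Call a map $X'\to X$ of simplicial sets \emph{affine}, modelled on a finitely filtered complex $V$, if for each $k$-simplex $x$ of $X$ the pullback $X'\times_X\Delta^k$ is the simplicial set of degree $0$ solutions of an equation $d_xv=c_x$ and its pullbacks along maps $\Delta^l\to\Delta^k$. Here $d_x$ is a differential on the $\Lambda_k$-module $V\ten_{\Q}\Lambda_k$ which induces the product differential on the associated graded, and $c_x$ is a $d_x$-cocycle.

\begin{lemma}\label{affine}
An affine map is a Kan fibration. Its fibre over a vertex $x$ is non-empty exactly when $[c_x]=0$, and then has homotopy groups $\rH^{-i}(V,d_x)$. If $(V,d_x)$ is acyclic for every vertex $x$, the map is a trivial fibration.
\end{lemma}
\begin{proof}
Restriction from $V\ten_{\Q}\Lambda_k$ to forms on a horn is surjective. Its kernel is acyclic, because the graded pieces of the kernel are. Given a solution on the horn, take any extension $v$. Then $d_xv-c_x$ is a cocycle in the kernel, so $v$ can be corrected to a solution. A non-empty fibre over a vertex is isomorphic to $\mathrm{Z}^0((V,d_x)\ten_{\Q}\Lambda_{\bullet})$, a model for the Dold--Kan space of $\tau^{\le0}(V,d_x)$. The remaining statements follow.
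\end{proof}

\begin{definition}
An \emph{algebroid} over $A$ is a tame bimodule $E$ with a positive derivation $Q_+$ of $\cO(E)$ of degree $1$, such that $Q:=D+Q_+$ has square zero. Its \emph{anchor} is the component $\rho\in\hDer(A,E^{\vee})=\Pair(E,L)$ of $Q_+$. It is a \emph{tangent algebroid} if $\rho$ is non-degenerate.

A \emph{morphism} $(E,Q)\to(G,Q')$ is a homomorphism $\Phi\co\cO(E)\to\cO(G)$ with $Q'\Phi=\Phi Q$. Taking morphisms over $\Lambda_k$ as $k$-simplices makes the tangent algebroids into a simplicial category $\fT(A)$, which we regard as small by enlarging the universe.
\end{definition}

\begin{proposition}\label{tangent}
\begin{enumerate}
\item Every non-degenerate pairing $\rho\in\Pair(E,L)$ of degree $1$ is the anchor of a tangent algebroid.
\item Fix a tangent algebroid $(E,Q)$ and a tame bimodule $G$. Consider the simplicial set of pairs $(Q',\Phi)$, where $Q'$ is an algebroid structure on $G$ and $\Phi\co(E,Q)\to(G,Q')$ is a morphism. Forgetting $\Phi$ is a trivial fibration.
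\end{enumerate}
Thus $\fT(A)$ is non-empty if and only if $L$ is reflexive, and its mapping spaces are contractible.
\end{proposition}
\begin{proof}
Give $K^p(E,G)$ the differential
\begin{equation}\label{dK}
d_K(\gamma,\phi):=(D\gamma-(-1)^j\phi\circ\rho,\ D\phi)
\end{equation}
in degree $j$. It is acyclic for $p\ge1$, by Lemma \ref{devissage}(2). If $Q_+$ has anchor $\rho$ and $Q'_+$ is any positive derivation, then $d_Ky\equiv Q'y-(-1)^jyQ$ modulo $F^{p+1}$.

For (1), the cocycle $\rho$ defines $Q$ modulo $F^2$. Given $Q$ of square zero modulo $F^p$, lift it by Lemma \ref{lifting}. Modulo $F^{p+1}$, its square lies in $K^p(E,E)$, and is a cocycle because it commutes with $Q$. Adding $y$ to the lift adds $d_Ky$ to its square, so some lift has square zero.

For (2), take a morphism modulo $F^p$ and lift it to a homomorphism $\Phi$ modulo $F^{p+1}$. The defect $c=Q'\Phi-\Phi Q$ lies in $K^p(E,G)\ten_{\Q}\Lambda_k$, and is a cocycle because $Q'c+cQ=0$. Adding $y$ to $\Phi$ adds $d_Ky$ to $c$. By Lemma \ref{affine}, the forgetful map is the limit of a tower of trivial fibrations.
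\end{proof}

\subsection{Reflexive forms}

\begin{definition}\label{rfdef}
The \emph{reflexive de Rham complex} of a tangent algebroid $\cT=(E,Q)$ is given by $F^p\DR^{\rf}_{\cyc}(\cT):=(F^p\hO_{\cyc}(E),Q)$, for $p\ge1$. An \emph{$n$-shifted reflexive bisymplectic structure} is an $(n+2)$-cocycle $\omega=\sum_{p\ge2}\omega_p$ in $F^2\DR^{\rf}_{\cyc}(\cT)$ for which the pairing $\tilde\omega_2\in\Pair(E,E)$ is non-degenerate.

Let $\BiSp(\cT,n)$ be the simplicial set of $(n+2)$-cocycles in $\prod_{p\ge2}(\hO^p_{\cyc}(E)\ten_{\Q}\Lambda_{\bullet})$ with non-degenerate vertices, and define
\[
\BiSp^{\rf}(A,n):=\operatorname*{hocolim}_{\cT\in\fT(A)}\BiSp(\cT,n),
\]
using the bar construction.
\end{definition}

To see that this makes sense, take a morphism $(E,Q)\to(E',Q')$ of tangent algebroids, with linear term $\phi\in\hO^1(E';E)=\hHom_{A^e}(E',E)$. Then $\phi\circ\rho$ is cohomologous to $\rho'$, so $\phi$ is an equivalence and preserves non-degeneracy. By Proposition \ref{tangent}, the space $\BiSp^{\rf}(A,n)$ is empty if $L$ is not reflexive, and otherwise is weakly equivalent to $\BiSp(\cT,n)$ for any single $\cT$.

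When $A$ is a DGAA, $E$ is a cofibrant resolution of the shifted bimodule $\DDer(A)[1]$ of double derivations. The graded pieces of the reflexive de Rham complex are then
\[
\oR\Hom_{(A^e)^{\ten p}}\big((\DDer(A)[1])^{\ten p},\{A^{\ten p}\}\big)_{C_p}.
\]

\begin{proposition}\label{compare}
For a tangent algebroid $\cT$, the assignments $a\mapsto a$, $da\mapsto Q_+a$ define a filtered map $F^1\DR_{\cyc}(A)\to F^1\DR^{\rf}_{\cyc}(\cT)$ from the cyclic de Rham complex of \cite{Pri2}. If $\bar L$ is perfect, this is a filtered quasi-isomorphism, and induces $\BiSp(A,n)\simeq\BiSp(\cT,n)$.
\end{proposition}
\begin{proof}
The assignments define an algebra map, which commutes with differentials because $Q^2=0$. On the $p$th graded piece of the cyclic quotient, it is obtained by taking $C_p$-coinvariants in Lemma \ref{devissage}(3), for the pairing $\rho$ of $L$ with $E$ and for $N=\{A^{\ten p}\}$. The anchor identifies $\bar E$ with $\bar L^{\vee}$ and $\bar L$ with $\bar E^{\vee}$, so the two non-degeneracy conditions correspond.
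\end{proof}

Outside the perfect case, ordinary forms cannot serve.

\begin{proposition}\label{forces}
If a cocycle $\omega\in F^2\DR_{\cyc}(A)$ induces a quasi-isomorphism $\omega_2^{\sharp}\co\bar L^{\vee}\to\bar L[n]$, then $\bar L$ is perfect.
\end{proposition}
\begin{proof}
The map is contraction with a cycle $w\in\bar L\ten_{(A^0)^e}\bar L$. Up to homotopy, $\bar L$ is a filtered union of finite cell modules $N$, and $w$ lies in $\bar L\ten_{(A^0)^e}N$ for one of them. Then $\omega_2^{\sharp}$ factors through $N[n]$, so $\bar L$ is a homotopy retract of $N$.
\end{proof}

\section{Shifted double Poisson structures}\label{poisssn}

\subsection{Polyvectors as an algebroid}\label{polsn}

Put $P:=L[n+1]$. By definition, $\hO(P)$ is the algebra $\widehat{\mathrm{Pol}}{}^{nc}(A,n)$ of \cite{Pri2}, and the norm identifies $F^2\hO_{\cyc}(P)$ with $F^2\widehat{\mathrm{Pol}}{}^{nc}_{\cyc}(A,n)$. We identify $\hDer(A,N)$ with $\hHom_{A^e}(P,N)$, raising degrees by $n+1$. In particular, anchors become elements of $\Pair(E,P)$, and $\hDer(A,\cO^{p-1}(P))$ becomes $\hO^p(P;A)$.

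We use the double Schouten--Nijenhuis bracket of \cite{VdB1} in the form given in \cite[Proposition 2.8 and \S2.3.1]{Pri2}. It makes $F^2\hO_{\cyc}(P)[n+1]$ a dg Lie algebra, which acts on $\cO(P)$ by derivations $X_b=\{b,-\}^{\smile}$ lifting the adjoint action. For $b\in\hO^p_{\cyc}(P)$, the derivation $X_b$ maps $\cO^q(P)$ to $\cO^{q+p-1}(P)$, and
\begin{equation}\label{euler}
X_b|_A=\tilde b,\qquad\text{so}\qquad[X_b|_A]=pb.
\end{equation}
No finiteness is needed here, since $X_bf$ is the finite sum over ways of inserting an output of one of the multiderivations $\tilde b,f$ into an input of the other. This description also shows that $X_b$ is continuous. For free generators $x_j$ with dual variables $\xi^j$, it reads $X_bx_j=\pm\pd b/\pd\xi^j$ and $X_b\xi^j=\pm\pd b/\pd x_j$ in terms of cyclic derivatives, and \eqref{euler} is Euler's identity.

The $k$-simplices of the space $\DP(A,n)$ of $n$-shifted double Poisson structures are the elements $\pi\in\prod_{p\ge2}(\hO^p_{\cyc}(P)\ten_{\Q}\Lambda_k)$ of degree $n+2$ with $D\pi+\frac12\{\pi,\pi\}=0$. For these, $Q_{\pi}:=D+X_{\pi}$ is an algebroid structure on $P$, with anchor $\tilde\pi_2$.

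\begin{definition}
Say that $\pi$ is \emph{non-degenerate} if the pairing $\tilde\pi_2$ is so. Write $\DP(A,n)^{\nondeg}$ for the corresponding union of path components.
\end{definition}

Thus $\pi$ is non-degenerate precisely when $(P,Q_{\pi})$ is a tangent algebroid. If $\bar L$ is perfect, this is the condition of \cite{Pri2}.

\subsection{Comparison with reflexive bisymplectic structures}\label{compsn}

\subsubsection{Compatible pairs}

As in \cite{Pri2}, let $\sigma$ be multiplication by $p-1$ on $\hO^p_{\cyc}(P)$. It is a derivation of the Lie bracket, so $\sigma(\pi)$ is a $Q_{\pi}$-cocycle when $\pi$ is double Poisson. Fix a tangent algebroid $\cT=(E,Q)$, with anchor $\rho$.

\begin{definition}
A $k$-simplex of $\Comp(\cT,n)$ consists of the following data over $\Lambda_k$: an $(n+2)$-cocycle $\omega\in F^2\DR^{\rf}_{\cyc}(\cT)$, a non-degenerate double Poisson structure $\pi$, a morphism $\Phi\co\cT\to(P,Q_{\pi})$, and an element $h\in F^2\hO_{\cyc}(P)$ of degree $n+1$ with
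\[
Q_{\pi}h=\Phi(\omega)-\sigma(\pi).
\]
\end{definition}

Modulo $F^2$, the homomorphism $\Phi$ is given by an element $(\gamma_1,\phi_1)$ of $K^1(E,P)$, with $\phi_1\in\hHom_{A^e}(P,E)$. The leading terms of the equations are $D\pi_2=0$ and
\begin{equation}\label{leading}
D\phi_1=0,\qquad D\gamma_1=\phi_1\circ\rho-\tilde\pi_2,\qquad Dh_2=\phi_1^*\omega_2-\pi_2.
\end{equation}
By the middle equation, $\pi$ is non-degenerate if and only if $\phi_1$ is an equivalence. By the last, $\omega$ is then non-degenerate.

Put $\alpha:=\tilde\omega_2(-,\phi_1-)\in\Pair(E,P)$. The norm of $\phi_1^*\omega_2$ is $\phi_1\circ\alpha$, so
\begin{equation}\label{alpha}
D(\gamma_1-\tilde h_2)=\phi_1\circ(\rho-\alpha).
\end{equation}
When $\phi_1$ is an equivalence, $\phi_1\circ-\co\Pair(E,P)\to\Pair(P,P)$ is a quasi-isomorphism by Lemma \ref{devissage}(1). Hence $\alpha$ is cohomologous to $\rho$.

\begin{proposition}\label{toP}
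The projection $\Comp(\cT,n)\to\DP(A,n)^{\nondeg}$ is a trivial fibration.
\end{proposition}
\begin{proof}
Adjoining $\Phi$ to $\pi$ gives a trivial fibration, by Proposition \ref{tangent}. The pair $(\omega,h)$ is then a primitive of the cocycle $(0,\sigma(\pi))$ in the cone of $\Phi\co F^2\hO_{\cyc}(E)\to F^2\hO_{\cyc}(P)$. Adjoining the terms $(\omega_p,h_p)$ in turn gives a tower of affine maps, governed by the cones of $\phi_1^*\co\hO^p_{\cyc}(E)\to\hO^p_{\cyc}(P)$. These cones are acyclic, by Lemma \ref{devissage}(1) and exactness of $C_p$-coinvariants.
\end{proof}

\subsubsection{The tower of obstructions}

Fix a simplex $\omega$ of $\BiSp(\cT,n)$. For arbitrary elements $\pi,h$ of the correct degrees and an arbitrary homomorphism $\Phi$, define
\[
c_1:=D\pi+\tfrac12\{\pi,\pi\},\qquad c_2:=Q_{\pi}\Phi-\Phi Q,\qquad c_3:=Q_{\pi}h-\Phi(\omega)+\sigma(\pi).
\]
Then $c_2$ is a derivation along $\Phi$. From $Q_{\pi}^2=X_{c_1}$, $Q^2=0$, $Q\omega=0$ and $Q_{\pi}\sigma(\pi)=\sigma(c_1)$, we obtain
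\begin{equation}\label{bianchi}
Q_{\pi}c_1=0,\qquad Q_{\pi}c_2+c_2Q=X_{c_1}\Phi,\qquad Q_{\pi}c_3=X_{c_1}h-c_2(\omega)+\sigma(c_1).
\end{equation}

For $p\ge2$, let $Y_p$ be the simplicial set of data consisting of $\omega$, of $\pi$ and $h$ modulo $F^{p+1}$, and of $\Phi$ modulo $F^p$, such that $\pi$ is non-degenerate and
\[
c_1\equiv c_3\equiv0\pmod{F^{p+1}},\qquad c_2\equiv0\pmod{F^p}.
\]
These conditions make sense: since $\omega\in F^2$, the class of $\Phi(\omega)$ modulo $F^{p+1}$ depends only on $\Phi$ modulo $F^p$. We have $\Comp(\cT,n)=\varprojlim_pY_p$.

\begin{lemma}\label{base}
The map $Y_2\to\BiSp(\cT,n)$ is a trivial fibration.
\end{lemma}
\begin{proof}
We obtain $Y_2$ by adjoining the cocycles $(\pi_2,\phi_1)$, passing to a union of path components, and then adjoining $(\gamma_1,h_2)$ subject to \eqref{leading}. The map is thus a Kan fibration by Lemma \ref{affine}, and we must show that its fibre over a vertex $\omega$ is contractible.

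Eliminate $\pi_2$ using the last equation of \eqref{leading}, and put $g=\gamma_1-\tilde h_2$. The fibre becomes the product of the contractible simplicial vector space of all $h_2$ with
\[
Z:=\{(\phi_1,g)\ :\ \phi_1\text{ an equivalence},\ Dg=\phi_1\circ(\rho-\alpha)\}.
\]
Now consider $Z':=\{(\phi_1,g'):D\phi_1=0,\ Dg'=\rho-\alpha\}$, with $g'\in\Pair(E,P)$. The linear map $\phi_1\mapsto\alpha$ is contraction with $\tilde\omega_2$, so is a quasi-isomorphism by Lemma \ref{devissage}(2). Hence $Z'$ is contractible. At each of its vertices, $\phi_1$ is an equivalence, because $\rho$ and $\tilde\omega_2$ are both non-degenerate.

Setting $g=\phi_1\circ g'$ therefore defines a map $Z'\to Z$ of affine fibrations over the simplicial set of equivalences $\phi_1$. It is a weak equivalence on fibres, since $\phi_1\circ-$ is a quasi-isomorphism. Thus $Z$ is contractible.
\end{proof}

\begin{lemma}\label{step}
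For $p\ge3$, the map $Y_p\to Y_{p-1}$ is a trivial fibration.
\end{lemma}
\begin{proof}
Take a $k$-simplex of $Y_{p-1}$, and lift $(\pi,\Phi,h)$ to all orders using Lemma \ref{lifting}, without imposing further equations. Let $W^j$ consist of the triples
\[
(b,y,\eta)\in\big(\hO^p_{\cyc}(P)\oplus K^{p-1}(E,P)\oplus\hO^p_{\cyc}(P)\big)\ten_{\Q}\Lambda_k
\]
of degrees $n+2+j$, $j$ and $n+1+j$. To the orders relevant for $Y_p$, the possible lifts are $(\pi+b,\Phi+y,h+\eta)$ for $(b,y,\eta)\in W^0$. The leading terms of $(c_1,c_2,c_3)$ form an element $c\in W^1$. Writing $y=(\gamma,\phi)$, define a differential on $W$ by
\[
d_W(b,y,\eta):=\Big(Db,\ \ d_Ky+(-1)^j(\tilde b,0),\ \ D\eta+(-1)^j\big((p-1)b-[\phi\circ\alpha]\big)\Big).
\]

A derivation along $\Phi$ with values in $F^{p-1}$ and leading term $(\gamma,\phi)$ sends $\omega$ to $[\phi\circ\alpha]$ modulo $F^{p+1}$. Indeed, the only surviving terms apply $\phi$ to one factor $E^{\vee}$ of $\omega_2$ and $\phi_1$ to the other. Replacing $\Phi$ by $\Phi+y$ changes $\Phi(\omega)$ by the same expression, since the terms of higher order in $y$ lie in $F^{2p-2}\subset F^{p+1}$. Moreover, $X_b$ sends $F^1$ into $F^p$ and $F^2$ into $F^{p+1}$. With \eqref{euler}, these observations show that changing the lift by $w\in W^0$ changes $c$ by $d_Ww$. They also show that the leading terms of \eqref{bianchi} are
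\[
Dc_1=0,\qquad d_Kc_2=(\tilde c_1,0),\qquad Dc_3=(p-1)c_1-[c_2|_{E^{\vee}}\circ\alpha],
\]
which say that $d_Wc=0$. Hence $Y_p\to Y_{p-1}$ is affine, with equation $d_Ww=-c$. The filtration is given by the subspace $b=\phi=0$.

It remains to prove that $W$ is acyclic at a vertex. By \eqref{dK}, it is a shifted cone of the chain map
\begin{align*}
\Theta\co\hO^p_{\cyc}(P)\oplus\hO^{p-1}(P;E)&\to\hO^p(P;A)\oplus\hO^p_{\cyc}(P),\\
(b,\phi)&\mapsto\big(\tilde b-\phi\circ\rho,\ (p-1)b-[\phi\circ\alpha]\big).
\end{align*}
By \eqref{alpha}, replacing $\alpha$ with $\rho$ only changes $\Theta$ by a homotopy. Having done so, compose with the automorphism $(\gamma,\eta)\mapsto(\gamma,[\gamma]-\eta)$ of the target. Since $[\tilde b]=pb$, the result is
\[
(b,\phi)\mapsto(\tilde b-\phi\circ\rho,\ b).
\]
This is a quasi-isomorphism, because $\phi\mapsto\phi\circ\rho$ is one by Lemma \ref{devissage}(2).
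\end{proof}

\subsubsection{The equivalence}

To avoid choosing $\cT$, let $\Comp^{\rf}(A,n)$ be the diagonal of the following bisimplicial set. In level $r$, it consists of a chain $\cT_0\to\dots\to\cT_r$ in $\fT(A)$ with composite $\Psi$, an element $\omega\in\BiSp(\cT_0,n)$, and data $(\pi,\Phi,h)$ with $(\Psi\omega,\pi,\Phi,h)\in\Comp(\cT_r,n)$. The first face map pushes $\omega$ forward, the last precomposes $\Phi$, and the others compose morphisms.

\begin{theorem}\label{affthm}
For every tame stacky DGAA $A$, and in particular for every cofibrant DGAA, the projections
\[
\BiSp^{\rf}(A,n)\longleftarrow\Comp^{\rf}(A,n)\longrightarrow\DP(A,n)^{\nondeg}
\]
are weak equivalences. This holds for every $n$ and every class $\cM$ as in Definition \ref{nondegdef}.
\end{theorem}
\begin{proof}
If $\fT(A)$ is empty, then so are all three spaces, since a non-degenerate $\pi$ gives a tangent algebroid. Suppose that it is non-empty.

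In level $r$, the left-hand map is a disjoint union of pullbacks of the maps $\Comp(\cT_r,n)\to\BiSp(\cT_r,n)$. These are trivial fibrations by Lemmas \ref{base} and \ref{step}. The proof of Proposition \ref{toP}, with the cone of $\Phi\Psi$ in place of that of $\Phi$, shows that level $r$ also maps by a trivial fibration to $N_r\fT(A)\times\DP(A,n)^{\nondeg}$. The nerve $N_{\bullet}\fT(A)$ is contractible by Proposition \ref{tangent}, so taking diagonals gives the result.
\end{proof}

\begin{corollary}\label{countcor}
Let $R$ be a field, and $A$ a cofibrant DGAA whose homology has countable dimension and is bounded above or below. Then $\BiSp^{\rf}(A,n)$ is equivalent to the space of all $n$-shifted double Poisson structures for which $\pi_2^{\flat}\co\Omega^1_A[n]\to\DDer(A)$ is a quasi-isomorphism.
\end{corollary}
\begin{proof}
The homology of $L$ has countable dimension and is bounded on the same side as that of $A$. If $\pi_2^{\flat}$ is a quasi-isomorphism, the same is true of $L^{\vee}$. Lemma \ref{countable}, with $\Gamma=A^e$, $N=L$ and $W=\rH_*(A)^{\ten(k-2)}$, then gives non-degeneracy with coefficients in $A^{\ten k}$.
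\end{proof}

In particular, this applies to resolutions of all finitely generated algebras over a field.

\begin{example}\label{KKS}
Let $R$ be concentrated in degree $0$, and let $B=R[t]/(f)$ with $f$ monic. Put $u=t_1-t_2$ and $v=(f(t_1)-f(t_2))/u$. Then $B^e=B[t_2]/(uv)$, and $u,v$ are non-zero-divisors in $B[t_2]$, so the periodic complex
\[
\cdots\xrightarrow{u}B^e\xrightarrow{v}B^e\xrightarrow{u}B^e\xrightarrow{v}\cdots
\]
is exact. We have $\Omega^1_B\cong B^e/v$. If $f$ has a multiple root over some residue field of $R$, then $u$ and $v$ have a common zero, and $\Omega^1_B$ is not perfect.

The double Poisson bracket $\{\!\{t,t\}\!\}=u$ on $R[t]$ from \cite[\S2.3]{VdB1} descends to $B$, because $\{\!\{t,f\}\!\}=uv$. Let $A\to B$ be a cofibrant replacement, and take $n=0$. The complex $\hO^p_{\cyc}(P)$ has cohomology in degrees $\ge p$, and its $\rH^p$ is the space of $p$-brackets on $B$. So the bracket lifts to a cocycle $\pi_2$, and the obstruction to finding $\pi_p$ lies in $\rH^3\hO^p_{\cyc}(P)$. It vanishes for $p=3$ by the double Jacobi identity, and for $p>3$ because the group is zero.

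For a free $B^e$-module $M$, the map $(\tilde\pi_2)_M$ is $\pm u\co M/vM\to\ker(v|_M)$, which is an isomorphism. Thus $\pi$ is non-degenerate, and corresponds to a $0$-shifted reflexive bisymplectic structure. If $f$ has a multiple root, Proposition \ref{forces} shows that $A$ has no non-degenerate ordinary $2$-form.
\end{example}

\subsection{Structures on derived NC prestacks}

\subsubsection{Diagrams}

Let $A=(A(0)\to\dots\to A(m))$ be a diagram of surjective homotopy \'etale morphisms of tame stacky DGAAs. Call a diagram $E$ of bimodules \emph{tame} if each $E(i)$ is tame, and the transition maps are surjective and induce equivalences
\[
E(i,j):=E(i)\ten_{A(i)^e}A(j)^e\to E(j).
\]
The homotopy \'etale condition says that $\Omega^1_A$ is tame. Our complexes of multilinear maps now consist of families commuting with the transition maps, as in the definition of $\DP(A,n)$ in \cite[\S2.3.3]{Pri2}. Non-degeneracy is imposed at every vertex.

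For $i\le j$, there are algebra maps
\[
\cO(E(i))\twoheadrightarrow\cO(E(i,j))\hookleftarrow\cO(E(j)).
\]
A homomorphism or derivation on the diagram is a family of such operators, in which the $i$th descends to the middle algebras and there extends the $j$th. This relation is transitive, so it suffices to check it for $j=i+1$. Such families act on compatible families of multilinear maps. The insertion formula of \S\ref{polsn} shows that the derivations $X_b$ are of this type.

\begin{lemma}\label{diagrams}
Theorem \ref{affthm} holds for such diagrams. Its spaces and maps are compatible with restriction along order-preserving maps $[m']\to[m]$.
\end{lemma}
\begin{proof}
Compatibility is clear from the definitions. The proof of the theorem applies once we have Lemma \ref{devissage}(1),(2) and Lemma \ref{lifting} for diagrams.

Each complex to which we apply Lemma \ref{devissage} has the form
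\[
H(0,0)\times_{H(0,1)}H(1,1)\times_{H(1,2)}\dots\times_{H(m-1,m)}H(m,m),\qquad H(i,j)=\hHom(X(i),N(j)),
\]
where $X$ is a tensor product of tame diagrams and $N$ has surjective transition maps. The maps $H(i,i)\to H(i,i+1)$ are surjective. The maps $H(i+1,i+1)\to H(i,i+1)$ are quasi-isomorphisms, by Lemma \ref{devissage}(1) over $A(i+1)$. So projection to $H(0,0)$ is a quasi-isomorphism, and the required statements reduce to those for $A(0)$.

For Lemma \ref{lifting}, only the existence of a compatible lift needs proof. We use descending induction on $i$. Given a lift at $j=i+1$, choose any lift at $i$. On $A(i)$, the two lifts differ by an element of $\hDer(A(i),\cO^p(G(i,j)))\ten_{\Q}\Lambda_k$. This lifts to $\hDer(A(i),\cO^p(G(i)))\ten_{\Q}\Lambda_k$, so we can correct the lift at $i$ to remove it.

The lift at $i$ now descends to $\cO(E(i,j))$, since that is the quotient by the closed ideal generated by $\ker(A(i)\to A(j))$. On $E(j)^{\vee}$, it differs from the lift at $j$ by an element of $\hO^p(G(i,j);E(j))\ten_{\Q}\Lambda_k$. This lifts to $\hO^p(G(i);E(i))\ten_{\Q}\Lambda_k$, and a second correction makes the lifts compatible.
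\end{proof}

\subsubsection{The equivalence for prestacks}

We recall the construction of \cite[\S\S2.3.3--2.3.4]{Pri2}. Stacky DGAAs now have homology in non-negative chain degrees. We allow unbounded models, so that every morphism is equivalent to a surjection. Suppose that $S$ assigns a simplicial set to each diagram $A$ as above with cofibrant entries, compatibly with restriction, and that
\begin{itemize}
\item[$(*)$] the maps $S(A)\to S(A(0))$ are weak equivalences, as is $S(A(0)\to A(1))\to S(A(1))$ whenever $A(0)\to A(1)$ is a levelwise quasi-isomorphism.
\end{itemize}
Then $S$ determines an $\infty$-functor $\oR S$ on homotopy \'etale morphisms, naturally in $S$. By \cite[Properties 2.47]{Pri2}, this applies to $\DP(-,n)$.

Let $F$ be a homogeneous derived NC prestack with bounded below cotangent complexes. Its rigid points are those $x\in D_*F(A)$ which identify the cotangent complex of $F$ with $\bar\Omega^1_A$, and by definition
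\[
\DP(F,n)=\mathrm{map}\big((D_*F)_{\rig},\oR\DP(-,n)\big).
\]

\begin{definition}\label{Fnondeg}
Let $\DP(F,n)^{\nondeg}\subset\DP(F,n)$ consist of the structures for which
\[
\pi_2^{\flat}\co\bar\Omega^1_A[n]\to\Hom_{(A^0)^e}(\bar\Omega^1_A,(A^0)^e)
\]
is a quasi-isomorphism at every rigid point $x\in D_*F(A)$.
\end{definition}

Since duals of non-perfect modules need not commute with base change, this condition corresponds to a larger class of coefficients. Let $\cM_{\pw}$ consist of the homotopy retracts of the bimodules $C\ten^{\oL}C$, for morphisms $A^0\to C$ of DGAAs with $\rH_{<0}C=0$. Taking $C$ to be the trivial square-zero extension $A^0\oplus A^{i_1}\oplus(A^{i_2}\ten\dots\ten A^{i_k})$ shows that $\cM_{\pw}$ is a class as in Definition \ref{nondegdef}. We mark the associated spaces with a subscript $\pw$.

\begin{theorem}\label{mainthm}
The constructions $\BiSp^{\rf}_{\pw}(-,n)$ and $\Comp^{\rf}_{\pw}(-,n)$ satisfy $(*)$. For a homogeneous derived NC prestack $F$ with bounded below cotangent complexes, put
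\[
\BiSp^{\rf}(F,n):=\mathrm{map}\big((D_*F)_{\rig},\oR\BiSp^{\rf}_{\pw}(-,n)\big),
\]
and define $\Comp^{\rf}(F,n)$ similarly. Then there are natural weak equivalences
\[
\BiSp^{\rf}(F,n)\longleftarrow\Comp^{\rf}(F,n)\longrightarrow\DP(F,n)^{\nondeg}.
\]
\end{theorem}
\begin{proof}
Take a double Poisson structure on a homotopy \'etale morphism $A\to A'$. The pairing on $\bar\Omega^1_{A'}$ is the base change of that on $\bar\Omega^1_A$. For an $A'^0$-bimodule $M$, the two maps $(\tilde\pi_2)_M$ are therefore identified, so $\cM_{\pw}$-non-degeneracy passes from $A$ to $A'$. It is also invariant under levelwise quasi-isomorphism. Thus $\DP(-,n)^{\nondeg}_{\pw}$ satisfies $(*)$. By Lemma \ref{diagrams}, so do the other two constructions, and the projections are equivalences of $\infty$-functors.

It remains to show that a structure satisfying Definition \ref{Fnondeg} is $\cM_{\pw}$-non-degenerate at every rigid point $x\in D_*F(A)$; the converse is the case $C=A^0$. Take $A^0\to C$. We may assume that this is a cofibration, and that $A$ and $C$ lie in non-negative chain degrees. The functor $C\mapsto(\Omega^{\bullet}_C,\pd=d)$ is left Quillen, with right adjoint $A\mapsto A^0$. Form the pushout
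\[
A':=A\sqcup_{\Omega^{\bullet}_{A^0}}\Omega^{\bullet}_C.
\]
Then $A\to A'$ is a cofibration with $A'^0=C$. The double complex $(\Omega^1_{A'/A})^{\circ}$ is $\Omega^1_{C/A^0}\xrightarrow{\id}\Omega^1_{C/A^0}$, in cochain degrees $0$ and $1$. So $A\to A'$ is homotopy \'etale, and the image of $x$ in $D_*F(A')$ is rigid. The condition of Definition \ref{Fnondeg} at that point says that $(\tilde\pi_2)_{C\ten C}$ is a quasi-isomorphism. As $\tilde\pi_2$ is symmetric, this completes the proof.
\end{proof}

\begin{remark}
If the cotangent complexes of $F$ are perfect, then Definition \ref{Fnondeg} is that of \cite{Pri2}, so $\BiSp^{\rf}(F,n)\simeq\BiSp(F,n)$ by \cite[Theorem 2.53]{Pri2}. On charts, Proposition \ref{compare} gives the comparison directly.

In general, Theorem \ref{affthm} also covers structures which are not non-degenerate at every point. For a strongly quasi-compact Artin prestack $F$ with affine simplicial presentation $X_{\bullet}$, we have $\DP(F,n)\simeq\DP(D^*O(X),n)$ by \cite[Corollary 2.51]{Pri2}. Theorem \ref{affthm} then describes all the structures which are non-degenerate on this one chart.
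\end{remark}

\begin{example}
In Example \ref{KKS}, take $R=\Q[x]$ and $f=t^2-x$, and let $F=\oR\Spec^{nc}B$, so that $\DP(F,0)\simeq\DP(A,0)$. The map $(\tilde\pi_2)_M$ is a quasi-isomorphism when $M$ is any sum of shifts of free $B^e$-modules, because the sum over the shifts is also a product.

Since $B\cong\Q[t]$ is a principal ideal domain, every complex $C$ of $B$-modules is quasi-isomorphic to the cone of a map between sums of shifts of free modules. Hence $C\ten^{\oL}_RC$ is built from modules $M$ as above by finitely many cones, and $\pi\in\DP(F,0)^{\nondeg}$. The cotangent complex of $F$ is not perfect. Thus Theorem \ref{mainthm} has non-empty cases beyond those of \cite{Pri2}, and by Proposition \ref{forces} it would be false with ordinary forms in place of reflexive ones.
\end{example}

\subsection{Pre-Calabi--Yau structures without smoothness}

Let $B$ be a cofibrant DGAA. Let $A=B\langle s\rangle$ be the stacky DGAA with $s$ in cochain degree $1$, with $\pd s=s^2$ and $\pd b=[s,b]$ for $b\in B$. For a $B$-bimodule $N$, let $I(N)$ be $A\ten_BN\ten_BA$, with $[s,-]$ added to the differential on $N$. By \cite[Lemma 1.51]{Pri2}, we have $L\cong I(\mathcal{S}')$, where $\mathcal{S}'=(\Omega^1_B\to B^e)$ lies in cochain degrees $0$ and $1$. Thus $A$ is tame, $\bar L\simeq B[-1]$, and $A^i\cong B^{\ten(i+1)}$.

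By \cite[Lemma 2.56]{Pri2}, the space of $d$-pre-Calabi--Yau structures on $B$ in the sense of \cite{Yeu} is equivalent to $\DP(A,2-d)$, and we define non-degeneracy accordingly. Say that $B$ has \emph{reflexive diagonal} if the evaluation pairing of (cofibrant resolutions of) $B$ and $B^!=\oR\Hom_{B^e}(B,B^e)$ is non-degenerate, with coefficients $B^{\ten k}$ for $k\ge2$. This holds whenever $B$ has a non-degenerate pre-Calabi--Yau structure, because the leading term identifies its own pairing with evaluation. The hypothesis in the next theorem therefore loses nothing.

We model circle actions by mixed complexes $(\bH,\mathsf{B})$. The homotopy fixed points $\bH^{hS^1}$ are $\bH\llbracket u\rrbracket$ with $u\mathsf{B}$ added to the differential, for $u$ of degree $2$.

\begin{theorem}\label{CYthm}
If $B$ has reflexive diagonal, then $\oR\Hom_{B^e}(B^!,B)$ underlies a canonical mixed complex $\bH$. The space of non-degenerate $d$-pre-Calabi--Yau structures on $B$ is equivalent to the space of those $(-d)$-cocycles in $\bH^{hS^1}$ whose underlying map $B^![d]\to B$ is a quasi-isomorphism.

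In the derived category, there is a map from the negative cyclic complex of $B$ to $\bH^{hS^1}$, which is an isomorphism when $B$ is smooth.
\end{theorem}
\begin{proof}
Take a cell resolution $N$ of $B^![2]$, and put $E=I(N)$. Evaluation is $B$-linear, so it extends to a closed pairing of $I(N)$ with $I(\mathcal{S}')$, which is non-degenerate. Proposition \ref{tangent} gives a tangent algebroid $\cT=(E,Q)$ with this anchor.

\emph{Step 1: two calculations.} Restrict multilinear maps from $E$ to $N$. The terms $[s,-]$ then twist the differential on the target: a tensor factor $A$ lying between two arguments acquires the differential $\pd_0=\pd-[s,-]$. Here $\pd_0B=0$ and $\pd_0s=-s^2$, so $(A,\pd_0)$ contracts $B$-bilinearly onto $B$, as in \cite[Lemmas 1.52 and 2.56]{Pri2}. Reduction modulo $s$ therefore gives
\begin{equation}\label{pairHH}
\Pair(E,E)\simeq\Hom_{B^e}(N,N^{\vee})\simeq\oR\Hom_{B^e}(B^!,B)[-4].
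\end{equation}
By reflexivity, a symmetric pairing is non-degenerate if and only if its image is a quasi-isomorphism.

In $\cO^p(E)$ for $p\ge1$, the first tensor factor is twisted on one side only, and has differential $a\mapsto\pd_0a+sa$. On $A^i=B^{\ten(i+1)}$, this is the alternating sum of the $i+1$ maps inserting $1$ in front of a factor. Multiplying the last two factors gives, up to sign, a right $B$-linear contracting homotopy which commutes with $\delta$. So $\hO^p(E)$ is acyclic for all $p\ge1$, and hence so is $(F^2\hO(E),Q)$.

\emph{Step 2: the mixed complex.} We use a completed form of the $X$-complex of \cite{CQ}. Let $\cX=\bigoplus_p\cX^p$ be the completion of $\Omega^1_{\cO(E)}$ modulo commutators with $\cO(E)$, and write $\bd$ for the universal derivation, of degree $0$. In coordinates, $\cX^p$ consists of formal sums of terms $f\,\bd a$ and $g\,\bd\xi^i$, with $a\in A$, $f\in\cO^p(E)$ and $g\in\cO^{p-1}(E)$, having finitely many terms for each word in the $\xi^i$. Continuous homomorphisms and derivations act on $\cX$. The two kinds of term give an exact sequence
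\[
0\to\cO^p(E;L)\to\cX^p\to\cO^p(E;A)\to0.
\]
Define $\mathsf{b}\co\cX\to\cO(E)$ by $f\,\bd g\mapsto[f,g]$. Then $\mathsf{b}\bd=0$ and $\bd\mathsf{b}=0$, and both maps commute with $Q$. So
\[
\bX:=\mathrm{cocone}\big(\mathsf{b}\co F^2\widehat{\cX}\to F^2\hO(E)\big)
\]
is a mixed complex, with $\mathsf{B}=\bd$. We put $\bH:=\bX[4]$.

\emph{Step 3: its underlying complex.} By Step 1, the map $\bX\to F^2\widehat{\cX}$ is a quasi-isomorphism. The kernel of the surjection $F^2\widehat{\cX}\to\hO^2(E;A)=\Pair(E,E)$ has a complete filtration by the subcomplexes $\hO^p(E;L)\oplus F^{p+1}\widehat{\cX}$, for $p\ge2$. Its graded pieces are the cocones of the maps $\hO^p(E;L)\to\hO^{p+1}(E;A)$ given by $f\,\bd a\mapsto\pm f\,\bd\rho(a)$. These maps are contractions with the anchor, so are quasi-isomorphisms by Lemma \ref{devissage}(2). With \eqref{pairHH}, we obtain $\bH\simeq\oR\Hom_{B^e}(B^!,B)$. Morphisms of tangent algebroids thus induce quasi-isomorphisms of these mixed complexes, and $\bH$ is canonical by Proposition \ref{tangent}.

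\emph{Step 4: its fixed points.} Consider the filtered chain map
\[
\bd\co F^2\DR^{\rf}_{\cyc}(\cT)\to\bX^{hS^1}.
\]
The map $\mathsf{b}$ identifies $\hO^p(E;L)$ with the kernel of $\hO^p(E)\to\hO^p(E;A)$, so these form an acyclic mixed subcomplex of $\mathrm{gr}^p_F\bX$. The quotient is the cocone of $1-\tau$ on $\hO^p(E;A)$, for a generator $\tau$ of $C_p$, with $\mathsf{B}$ given by the norm. Its homotopy fixed points form the periodic complex computing $\hO^p(E;A)^{hC_p}$. On $\mathrm{gr}^p_F$, our map is therefore the norm from $C_p$-coinvariants to homotopy invariants, which is a quasi-isomorphism over $\Q$. By completeness, $\bd$ is a quasi-isomorphism.

Its composite with the projection to $\Pair(E,E)$ sends $\omega$ to $\tilde\omega_2$. The equivalence now follows from \eqref{pairHH} and Theorem \ref{affthm}, with $n+2=4-d$. Finally, $F^2\DR_{\cyc}(A)[4]$ is quasi-isomorphic to the negative cyclic complex of $B$, by \cite[Lemma 1.52]{Pri2} and \cite[\S2.2]{Yeu}. Proposition \ref{compare} then gives the last statement.
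\end{proof}

\begin{corollary}\label{CYcor}
Let $R$ be a field, and let $\rH_*B$ have countable dimension and be bounded above or below. If $B^![d]\simeq B$, then Theorem \ref{CYthm} applies, and describes all $d$-pre-Calabi--Yau structures whose leading term $B\to B^![d]$ is a quasi-isomorphism.

If moreover $\HH^{<0}(B)=0$, then the space of these structures is homotopy discrete, with one component for each isomorphism $B^![d]\to B$ in the derived category of bimodules.
\end{corollary}
\begin{proof}
As $B$ is a dual, the biduality map $B\to B^{!!}\simeq B$ has a left inverse. It lies in the commutative ring $\HH^0(B)$, so is invertible. Lemma \ref{countable}, applied to $B$ and to $B^!$, then shows that the diagonal is reflexive, and that invertibility of the leading term implies non-degeneracy.

If $\HH^{<0}(B)=0$, then $\bH[-d]$ has cohomology in non-negative degrees. Since $u$ has degree $2$, the map $\bH^{hS^1}[-d]\to\bH[-d]$ is an isomorphism on $\rH^i$ for all $i\le0$.
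\end{proof}

\end{document}
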